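# A short self-contained proof that weighted matching takes O(td·(m + n log n)) time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *elimination forest* of a graph G is a rooted forest on V(G) in which every edge of G joins a vertex to one of its ancestors. Its *depth* is the largest number of vertices on a root-to-leaf path. We give a simpler proof of the main result of Iwata, Ogasawara and Ohsaka [IOO, Theorem 3], which answered a question of Fomin et al. [F+].

**Theorem 1.** *Given a graph with n vertices, m edges, real edge weights and an elimination forest of depth k, one can deterministically compute in O(k(m + n log n)) time a maximum-weight matching, and a maximum-weight perfect matching if one exists.*

Section 6 derives the general framework theorem of [IOO] and its other applications.

**Previous proofs.** The proof in [IOO] is a divide-and-conquer argument in the style of Lipton and Tarjan [LT]. Kratsch and Nelles [KN] generalize it and count its cost level by level. That argument is short because it cites the hard step: Gabow's theorem that one search of Edmonds' algorithm takes O(m + n log n) time [G90]. The difficulty is inherent, since Theorem 1 with k = n is Gabow's O(n(m + n log n)) bound for arbitrary graphs.

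The simplest proof of Gabow's theorem that I know is his revised one [G18], which is still the version used in recent work [AA]. It has two substantial components.

- *Tree-blossom-merging* [G18, Section 3]. Edges are classified by their length in a tree and by the sizes of the blossoms at both ends. They are kept in packets and loose lists, and are reclassified as blossoms merge.
- *Nearest common ancestors in a growing tree*, treated in a separate paper [G17]. Compressed trees, fat preorder numbers and recompression give O(m + n log² n) time, and a further construction removes a logarithm.

**What is new.** The bounds are known. The contribution is a short proof of the whole theorem, including the hard step.

1. Blossom merging is reduced to one rule: *clean bucket j of a part whenever ⌊size/2^j⌋ changes* (Lemma 4). There are no edge types or loose lists, and the other end of an edge is never consulted after insertion. The analysis is one potential function.
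2. The ancestor queries get a short direct solution (Lemma 5), so [G17] is not needed.
3. Gabow's auxiliary tree is replaced by one that does not change when a blossom is expanded (Section 5).

The search itself is Edmonds' [E], with the usual lazy dual updates [GMG]. From Gabow I keep the ideas of using an auxiliary tree, splitting an edge at the common ancestor, grouping by logarithmic length, and discarding dominated edges. The algorithm uses O(m + n log n) space, whereas Gabow's uses linear space. The theorem of [IOO] makes no claim about space.

**Conventions.** The only result assumed in the proof of Theorem 1 is the Fibonacci heap [FT]. On n entries, insert, decrease-key and find-min take O(1) amortized time, and delete takes O(log n). We use a RAM with O(log n)-bit words and unit-cost arithmetic on weights. We write log n for log₂ max(n,2).

## 2. Reduction to inserting one vertex

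A *blossom* is either a single vertex or the union of an odd number, at least three, of disjoint blossoms called its *children*. In the second case the blossom is *nontrivial*. Its children are arranged in a cycle, with consecutive children joined by a designated *cycle edge* of the graph.

A *certificate* for a weighted graph consists of:

- a partition of the vertices into *top blossoms*, each with its recursive structure;
- a set M of edges joining distinct top blossoms, with at most one edge at each top blossom;
- numbers y(v) ≥ 0 for vertices and z(B) ≥ 0 for nontrivial blossoms.

The *slack* of an edge uv is

$$y(u)+y(v)+\sum_{B\ni u,v}z(B)-w(uv),$$

and the edge is *tight* if its slack is zero. We require:

- **(C1)** All slacks are nonnegative. All edges of M and all cycle edges are tight.
- **(C2)** Every top blossom unmatched by M contains a vertex with y = 0.

There are fewer than 2n blossoms. In O(n) time we can number the vertices so that each blossom is an interval.

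**Lemma 2.** *A certificate yields a maximum-weight matching in O(n) time.*

*Proof.* Give each top blossom a *base*: the end of its M-edge or, if it has none, a vertex with y = 0. In a nontrivial blossom, set aside the child containing the base and pair the other children by alternate cycle edges. Each child now has a base, so we can recurse.

Together with M, the chosen edges form a matching M\* of tight edges. It covers every vertex with y > 0 and has (|B|−1)/2 edges inside each blossom B. Summing the slack inequalities over any matching N gives

$$w(N)\le \sum_v y(v)+\sum_B z(B)\frac{|B|-1}{2},\tag{1}$$

and M\* attains equality. ∎

**Proposition 3.** *A certificate for G − x can be turned into a certificate for G in O(m + n log n) time.*

We prove this in Sections 3–5.

*Proof of Theorem 1.* Let Vₓ consist of x and its descendants in the elimination forest. Let Gₓ = G[Vₓ] have nₓ vertices and mₓ edges. If each edge is stored at its ancestor end, Gₓ can be listed in O(nₓ + mₓ) time.

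Process the vertices in postorder. No edge joins the subtrees of two children of x, so their certificates together form a certificate for Gₓ − x. Apply Proposition 3 to get one for Gₓ. Each vertex and each edge lies in at most k of the graphs Gₓ, so the total time is

$$O\Big(\sum_x (m_x+n_x\log n)\Big)=O(k(m+n\log n)).$$

The certificates at the roots form one for G, and Lemma 2 gives a maximum-weight matching.

For the perfect version, first add a constant W > Σₑ|w(e)| to every weight. Larger matchings then outweigh smaller ones, and matchings of equal size compare as before. ∎

## 3. The search

Add x as a top blossom, with y(x) ≥ 0 large enough for (C1). Only this blossom can violate (C2). Call the blossoms that exist at this moment *old*.

We grow a rooted tree S whose nodes are top blossoms and whose edges are tight. Initially S is just {x}. Blossoms at even depth are *outer*, those at odd depth are *inner*, and top blossoms outside S are *free*. A vertex has the status of its top blossom. The root is unmatched, and every inner blossom has exactly one successor in S, namely its mate in M.

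Let time t run from 0, and change the variables of top blossoms at these rates:

| | y(v) for v ∈ B | z(B), if B is nontrivial |
|---|---|---|
| B outer | −1 | +2 |
| B inner | +1 | −2 |

All other variables stay fixed. Slacks do not change inside top blossoms, on M, or on S. The only quantities that decrease are outer y's, inner z's, and the slacks of edges from an outer blossom to a free blossom or to another outer blossom. Whenever one of these is zero, perform the corresponding event, breaking ties arbitrarily.

**Finish.** An outer vertex u has y(u) = 0, or has a tight edge to an unmatched free blossom. Take the path in S from the root to u's blossom, extended by that edge in the second case. Exchange its M-edges and non-M-edges, and stop. Every blossom of S is now matched, except u's blossom in the first case. So (C2) holds.

**Grow.** A tight edge uv joins an outer vertex u to a matched free blossom B. Attach B to S by uv, and attach its mate below it.

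**Shrink.** A tight edge joins two distinct outer blossoms. It closes an odd cycle in S. The highest node of the cycle is outer, since inner nodes have only one successor. Make the cycle a new outer blossom with z = 0, and remove its edges from M.

**Expand.** A nontrivial inner blossom B has z(B) = 0. Let its parent edge and its M-edge meet it at a and b, respectively. Its cycle is odd, so it has an arc C₀,…,C₂ᵣ with a ∈ C₀ and b ∈ C₂ᵣ, possibly with r = 0. Replace B by its children, and add to M the cycle edges that pair all children other than C₂ᵣ. In S, replace B by the arc. The remaining children are free and are matched to each other.

Every event preserves (C1), and until Finish the stated properties of S persist. Unmatched top blossoms other than the root stay free, so they keep (C2).

Outer vertices stay outer, so every inner or free blossom is old. Each Grow or Shrink makes a new vertex outer, and each Expand destroys an old blossom. Hence there are O(n) events. Since y(x) decreases at rate 1, the search reaches Finish and returns a certificate for G.

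It remains to find the events quickly.

## 4. Three data structures

In a rooted tree, let h(u,v) be the depth of the nearest common ancestor of u and v. For a connected set A of nodes, let top(A) be the least depth in A.

**Lemma 4 (merging).** *A rooted tree grows by adding leaves, up to n nodes. Its nodes are partitioned into connected parts. A new leaf is a part by itself, and two adjacent parts may be merged. Meanwhile m pairs of nodes are inserted, each with a real key. In total time O(m + n log n), we can maintain the part of each node and a minimum-key pair whose nodes lie in different parts.*

*Proof.* Maintain the part of each node by relabelling the smaller part at each merge. Lemma 5 below supplies h.

Replace a pair uv by two *items*, each having the pair's key and the *target* h = h(u,v). One item belongs to the part of u and the other to the part of v. The *gap* of an item in part A is top(A) − h. Gaps never increase. Call an item *live* if its gap is positive.

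Since parts are connected, u and v lie in different parts exactly when at least one of their two items is live. So we need a live item of minimum key.

Each part has buckets 0,…,⌊log n⌋. A bucket is a linked list together with its minimum. To *file* an item of gap g, discard it if g ≤ 0, and otherwise put it in bucket ⌊log₂ g⌋, found by table lookup. A Fibonacci heap holds the minimum of each part. Inserting a pair therefore takes O(1) amortized time.

When A and B merge into C, apply this rule for each X ∈ {A,B} and each j:

> If ⌊|X|/2^j⌋ = ⌊|C|/2^j⌋, concatenate bucket j of X onto bucket j of C. Otherwise *clean* it: keep only a cheapest item for each target, and file the kept items in C.

With a scratch array indexed by targets, cleaning takes O(1) time per item. The rest of a merge, including the heap update, takes O(log n) time. So does creating a part.

*Correctness.* Items in the same part with the same target die together, so keeping a cheapest one is safe. It remains to show that every stored item is live.

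Suppose an item was last filed in bucket j of A and now lies in C. By the rule, |C| − |A| < 2^j. Since C is connected,

$$\operatorname{top}(A)-\operatorname{top}(C)\le |C|-|A|<2^j.$$

The item's gap was in [2^j, 2^{j+1}) when it was filed, so it is now in [1, 2^{j+1}).

*Cost of cleaning.* Each item pays for its first cleaning and for the cleaning that discards it. This totals O(m).

Cleaning bucket j requires |C| ≥ 2^j, and it refiles items in buckets of index at most j. Hence an item that has already been cleaned can lie in bucket j of X only if |X| ≥ 2^j. Fix j and put q(X) = ⌊|X|/2^j⌋. Unpaid work on bucket j thus arises only when

$$1\le q(X)<q(C).\tag{2}$$

In that case it is O(2^j), because the surviving items have distinct gaps in [1, 2^{j+1}).

Consider

$$\Phi=\sum_{\text{parts }X}\max\{0,\;2q(X)-1\}\le 2n/2^j.$$

Since q(C) ≥ q(A) + q(B), the potential Φ never decreases. A merge satisfying (2) increases it: by at least 1 if q(A) and q(B) are both positive, and by at least 2 otherwise. So there are at most 2n/2^j such merges. The unpaid work is O(n) for each j, and O(n log n) in total. ∎

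The next proof combines the range-minimum view of common ancestors [BF] with the splitting rule of weight-balanced B-trees [AV].

**Lemma 5 (ancestors).** *In a tree that grows by adding leaves, up to n nodes, we can answer h(u,v) in O(1) time with O(n log n) total update time.*

*Proof.* Keep the nodes in a preorder list, inserting each new leaf directly after its parent. Subtrees are segments of the list, so

$$h(u,v)=\min\{h(u,c),h(c,v)\}\quad\text{if }u\le c\le v\text{ in the list}.\tag{3}$$

If v directly follows u, then h(u,v) = depth(v) − 1. Thus a linear scan computes h(·,c) on any segment containing c.

*Blocks.* Keep nested partitions of the list into segments called *blocks*, on levels 0,…,L = ⌈log₄ n⌉. A level-j block has at most 4^j nodes. Initially each level has one block. A new leaf joins its parent's blocks, and we then cut each overfull block in two, from level 0 upward. On level j ≥ 1, cut after the shortest initial run of sub-blocks containing at least 4^{j−1} nodes.

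On every level, both sides of a cut have at least 4^{j−1} nodes. So level j is cut at most n/4^{j−1} times, and every block has at most 16 sub-blocks. Level L is never cut.

*Records.* For each j ≥ 1, a node u stores a record about its level-j block. The record contains the position, from 0 to 15, of u's sub-block, and the value h(u,c) for the first node c of each sub-block. The positions on all levels form the hexadecimal digits of a *label* of u.

A new leaf copies its parent's records in O(log n) time. The copied h-values are correct, since the leaf and its parent have the same nearest common ancestor with every older node. If j is the highest level then cut, recompute by scanning the level-i records in the one or two affected level-i blocks, for each i ≤ j+1. This costs O(4^j). Summing over all cuts gives O(n log n).

*Queries.* For u ≠ v, the highest digit where their labels differ identifies a block containing them in different sub-blocks. Let c be the first node of the later of these two sub-blocks, and apply (3) to the stored values. Labels have at most 2 log n + 4 bits. The digit is therefore found by one XOR and two lookups in a table of size O(n). ∎

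The last structure is an elementary case of Gabow's split-findmin [G85].

**Lemma 6 (splitting).** *Positions 0,…,n−1 have keys and are partitioned into intervals. Intervals may be split, and keys are decreased m times. In total time O(m + n log n), we can support constant-time lookup of a position's interval and of an interval's minimum key.*

*Proof.* Divide each interval into its O(log n) maximal subintervals of the form [a2^i, (a+1)2^i), called *pieces*. Each position points to its piece, and each piece to its interval. Pieces and intervals store their minima. Lookups and decreases take O(1) time.

After a split, each piece is either an existing piece or at most half of one. Scan the positions only in the second case. Each position is then scanned O(log n) times. Fewer than 2n intervals ever exist, and each costs O(log n) further time. ∎

## 5. Running time of the search

### An auxiliary tree

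Lemma 4 needs a tree that only gains leaves, but Expand inserts nodes into the middle of S. We therefore keep a second tree T in which all expansions are performed in advance.

For an old blossom B and vertices a,b ∈ B, define a list chain(B,a,b) of disjoint blossoms. If B is a single vertex, the list is (B). Otherwise take the arc C₀,…,C₂ᵣ used by Expand. Write bᵢaᵢ₊₁ for its edge from Cᵢ to Cᵢ₊₁, and put a₀ = a and b₂ᵣ = b. The list is

$$\operatorname{chain}(C_0,a_0,b_0),\ C_1,\ \operatorname{chain}(C_2,a_2,b_2),\ C_3,\ \ldots,\ \operatorname{chain}(C_{2r},a_{2r},b_{2r}).$$

The *chain* of an inner blossom is this list, with a and b the ends of its parent edge and its M-edge.

Initially T has the single node {x}. When a vertex u becomes outer, let node(u) be any node of T inside its outer blossom. At a Grow along uv, hang a path below node(u), consisting of the chain of B followed by the mate of B. No other event changes T.

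Write T[B] for the set of nodes of T inside B. The following invariant holds.

> The nodes of T are disjoint old blossoms, each inside a blossom of S. For B in S, the sets T[B] are nonempty and connected, and contracting them gives S. For inner B, the set T[B] is its chain read downward, and the edge to its successor leaves from the last node.

Grow preserves the invariant by construction, and Expand by the definition of a chain. Shrink unites sets along a path of S, so it preserves the invariant too. In particular, T has at most n nodes.

Each recursive call of chain costs time proportional to the number of children of its blossom, because membership in an old blossom is an interval test. That blossom contains no node of T before the Grow and contains one forever after. So it is processed only once, and all chains together cost O(n).

Apply Lemma 4 to T. The parts are the sets T[B] for outer B, with all other nodes as singletons. Expand changes no part, since the new outer blossoms C₁,C₃,… are already nodes of T.

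At a Shrink along uv, the invariant shows that we must merge exactly the parts met by the path in T from node(u) to node(v). Starting from each end, merge the current part with the part above it until its top is at most h(node(u),node(v)).

### Event times

For an outer vertex u, the value Y(u) = y(u) + t is constant. Let y₀ be y at time 0. All vertices of a non-outer top blossom B have had the same status throughout the search, so they share one value δ(B) = y(v) − y₀(v).

Between status changes of B, both δ(B) and z(B) are linear in t. We update them only at those changes and at the end. At Expand, the children inherit δ(B). Each blossom changes status O(1) times.

For a non-outer vertex v, put

$$\kappa(v)=\min\{Y(u)+y_0(v)-w(uv): u\text{ an outer neighbour of }v\},$$

with min ∅ = ∞, and remember a minimizing edge. Apply Lemma 6 to these keys. The initial intervals are the old top blossoms, and Expand splits an interval into its children. Intervals that have become outer are ignored.

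The definitions now give every event time:

| Event | Time |
|---|---|
| y(u) reaches 0 for outer u | Y(u) |
| z(B) reaches 0 for inner B | t + z(B)/2 |
| an edge from an outer vertex to free B becomes tight | δ(B) + min{κ(v) : v ∈ B} |
| an edge uv between distinct outer blossoms becomes tight | (Y(u) + Y(v) − w(uv))/2 |

None of these values changes between events. Keep the first three kinds in a Fibonacci heap, with one entry per outer vertex, nontrivial inner blossom or free blossom.

When a vertex u becomes outer, scan each edge uv. If v is outer, insert the pair node(u), node(v) into Lemma 4, with the key in the last row. Otherwise update κ(v), and update the heap entry of v's blossom if it is free. The next event is the earlier of the heap minimum and the minimum from Lemma 4.

Each edge is scanned at most twice. The heap has O(n) insertions and deletions and O(m) decrease-keys. Thus the heap and Lemmas 4 and 6 take O(m + n log n) time.

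Finally, represent S and M by storing with each top blossom its parent edge and its M-edge, as edges of G. A vertex's top blossom is found in O(1) time, from its part if it is outer and from its interval otherwise. Shrink finds its cycle by climbing S alternately from both ends. So Shrink and Expand update S and M in time proportional to the number of children of the blossom concerned. These numbers sum to O(n), since only old blossoms are destroyed and all new ones survive the search. Finish takes O(n) time.

This proves Proposition 3 and completes the proof of Theorem 1. ∎

## 6. The other results of [IOO]

### The framework

Let f be a function on vertex sets, with f(∅) computable in constant time. Suppose f can be updated when one vertex is added, and combined over disjoint mutually nonadjacent sets. Suppose each such step takes time τ(n′,m′) = Ω(n′ + m′), where n′ and m′ count the vertices and edges of the resulting induced subgraph. As in the proof in [IOO], τ is taken to be superadditive.

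Compute f(Vₓ) in postorder by combining the children and adding x, and then combine the roots. The graphs Gₓ at any one depth are disjoint, so each depth costs O(τ(n,m)), as in [KN]. Hence f(V) takes O(k·τ(n,m)) time.

For unweighted matching, adding a vertex needs at most one augmentation. An augmenting path can be found, or shown not to exist, in linear time [GT]. After discarding isolated vertices this gives O(km) time, exactly as in [IOO].

Each problem below takes O(k(m + n log n)) time.

### A negative cycle or a potential

We use the classical reduction to assignment. Given a digraph, take W > Σₑ|w(e)|. Form a bipartite graph with edges v⁺v⁻ of weight W and, for each arc uv, an edge u⁺v⁻ of weight W − w(uv). Replacing each v by the path v⁺v⁻ gives an elimination forest of depth 2k.

Perfect matchings correspond to families of disjoint directed cycles, and have weight nW minus the weight of the family. Apply Theorem 1. If the optimum exceeds nW, one of its cycles is negative.

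Otherwise the matching {v⁺v⁻} attains equality in (1), so its edges are tight. A bipartite graph has no nontrivial blossoms, so (C1) gives

$$w(uv)+y(u^+)-y(v^+)\ge0.$$

Thus v ↦ y(v⁺) is a potential.

### Three distance problems

Assume nonnegative weights. For replacement paths in a digraph without negative cycles, the potential above reduces to this case.

Let dₓ denote distance in Gₓ, infinite for vertices outside Vₓ. Two runs of Dijkstra's algorithm in each Gₓ give all values dₓ(x,v) and dₓ(v,x) within the time bound.

Every path or cycle lies in Gₓ, where x is its vertex of least depth. Indeed, an edge leaving Vₓ leads to a proper ancestor of x. Consequently

$$\operatorname{dist}(u,v)=\min_x\{d_x(u,x)+d_x(x,v)\}.\tag{4}$$

**2-hop cover.** Label v with dₓ(v,x) and dₓ(x,v) for each of its at most k ancestors x, including v. By (4), these labels of size at most 2k determine all distances.

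**Minimum-weight cycle.** In a digraph, minimize dₓ(x,v) + w(vx) over all x and all arcs vx of Gₓ.

In an undirected graph, minimize dₓ(x,u) + w(uv) + dₓ(x,v) over all x and all edges uv of Gₓ outside its shortest-path tree from x. Each finite candidate is at least the weight of the fundamental cycle of uv. Conversely, an optimal cycle whose least-depth vertex is x contains a non-tree edge, and the value of that edge is at most the cycle's weight. So the fundamental cycle of the best candidate is optimal.

**Replacement paths.** Let P = v₀…v_ℓ be a shortest path. Let p(a) be the length of its prefix ending at vₐ, and s(b) the length of its suffix starting at v_b. The shortest v₀–v_ℓ path avoiding vᵢvᵢ₊₁ has length

$$r_i=\min_{a\le i<b}\{p(a)+\operatorname{dist}_{G-E(P)}(v_a,v_b)+s(b)\}.$$

Each finite term is the length of a walk avoiding that edge. Conversely, on any avoiding path, take the first vertex v_b with b > i and the preceding vertex vₐ of P. The portion between them uses no edge of P, and the other two portions have lengths at least p(a) and s(b).

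Apply (4) in G − E(P) to obtain

$$r_i=\min_x\Big(\min_{a\le i}\{p(a)+d_x(v_a,x)\}+\min_{b>i}\{d_x(x,v_b)+s(b)\}\Big).$$

For fixed x, the expression in parentheses is a step function of i with at most nₓ + 1 steps. Compute it by sorting the vertices of P in Vₓ and taking prefix and suffix minima. There are O(kn) steps in total. One sweep over i, with a heap holding the current value for each x, finds all rᵢ in O(kn log n) time.
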